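\documentclass[aps,pra,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{Mass-imbalanced fermionic mixture: excluding Efimov states for any number of fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ identical fermions of mass $M$ coupled to an impurity of mass $m$ by a resonant zero-range interaction. Numerical work has found no Efimov states in the $(5+1)$ system for $M/m\le12$, but it treats selected symmetries and requires an extrapolation in the interaction range. Here Efimov states are excluded analytically, at zero range and for all symmetries. The proof covers $M/m\le6.8$ for the $(5+1)$ system and $M/m\le5$ for every $N$. The best previous bound was $2.78$ in both cases. For the $(3+1)$ and $(4+1)$ systems the proven range is extended to $10.2$ and $8.1$. We also bound the scale factor from below, and show that for $M/m<5$ the energy in a harmonic trap grows as $N^{4/3}$.
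\end{abstract}

\maketitle

\section{INTRODUCTION}

A light impurity induces an attraction between heavy identical fermions, which competes with their Pauli repulsion. For a resonant interaction the outcome depends only on the number of fermions $N$ and on the mass ratio $\alpha=M/m$. When the attraction wins, the $(N+1)$ system shows the Efimov effect; see Ref.~\cite{NaiEnd17} for a review.

The two regimes are distinguished by the scale factor $s$. Let $\bm R_i$ and $\bm r$ be the positions of the fermions and of the impurity, and let $\rho$ be the hyperradius, $M\rho^2=mr^2+M\sum_iR_i^2$ in the center-of-mass frame. At unitarity the hyperradial motion separates and is described by the operator
\be\label{radial}
-\frac{\partial^2}{\partial\rho^2}-\frac{3N-1}{\rho}\frac{\partial}{\partial\rho}+\frac{s^2-(3N/2-1)^2}{\rho^2}.
\ee
A channel with $s^2<0$ is Efimovian, and its zero-range energy is unbounded from below. A proof that the energy is non-negative therefore excludes Efimov states of every angular momentum and parity. The lowest scale factor also gives the internal ground-state energy in a trap of frequency $\omega$ \cite{Tan04,WerCas06},
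\be\label{trap}
E=\hbar\omega(s+1).
\ee

The Efimov threshold is $\alpha=13.607$ for the $(2+1)$ system \cite{Efi73}. Numerical solutions give $13.384$ for the $(3+1)$ system \cite{CasMorPri10} and $13.279$ for the $(4+1)$ system \cite{BazPet17}. Bazak \cite{Baz17} calculated the $0^-$ and $2^-$ states of the trapped $(5+1)$ system with Gaussian potentials, extrapolated to zero range, and found no sign of Efimov states for $\alpha\le12$. A later study reached the same conclusion for the $(6+1)$ system \cite{Baz18}. These calculations are variational, so they bound the energy from above, whereas a proof requires a bound from below.

Lower bounds are known in a much smaller range. Correggi \emph{et al.} \cite{CDFMT12,CorFinTet15} proved that the energy is non-negative if $(N-1)\Lambda\le1$, where
\be\label{Lambda}
\Lambda=\frac2\pi\left(\frac{1+\alpha}{\alpha}\right)^2\left[\frac{\alpha}{\sqrt{1+2\alpha}}-\arcsin\frac{\alpha}{1+\alpha}\right].
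\ee
Moser and Seiringer \cite{MosSei17} found a criterion that does not depend on $N$. Its numerical evaluation gives $m/M\ge0.36$, i.e., $\alpha\lesssim2.78$. Recently Goto \cite{Got26} proved stability for arbitrary populations of both species, for equal masses. The situation is summarized in Table~\ref{tbl:summary}.

\begin{table}[h]
\caption{Efimov thresholds of the $(N+1)$ systems, and the mass ratios up to which Efimov states are proven to be absent. The last column defines $\alpha_N$.\label{tbl:summary}}
\begin{tabular}{c@{\hspace{6mm}}c@{\hspace{6mm}}c@{\hspace{6mm}}c}
\hline\hline
System & Threshold (numerical) & Proven before & This work, $\alpha_N$\\
\hline
3+1 & 13.384 \cite{CasMorPri10} & 5.29 \cite{CDFMT12} & 10.2\\
4+1 & 13.279 \cite{BazPet17} & 3.12 \cite{CDFMT12} & 8.1\\
5+1 & none found \cite{Baz17} & 2.78 \cite{MosSei17} & 6.8\\
6+1 & none found \cite{Baz18} & 2.78 \cite{MosSei17} & 5.8\\
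7+1 & & 2.78 \cite{MosSei17} & 5.1\\
any $N\ge8$ & & 2.78 \cite{MosSei17} & 5\\
\hline\hline
\end{tabular}
\end{table}

Our aim is to replace the numerical evidence by a proof over as wide a range as possible, and to remove the restriction to small $N$. We show that \emph{the zero-range energy at unitarity is non-negative for $\alpha\le\alpha_N$}, with $\alpha_N$ given in Table~\ref{tbl:summary}.

Two arguments are used. For small $N$, the factor $N-1$ in the criterion of Ref.~\cite{CDFMT12} is replaced by a number smaller than $(N+2)/4$. For arbitrary $N$ we make use of the repulsive part of the exchange interaction, which is discarded in Refs.~\cite{CDFMT12,MosSei17}. Every constant in the proofs is the value of an elementary function.

For the $(5+1)$ system our proof does not reach the largest mass ratios of Ref.~\cite{Baz17}. In the interval $6.8<\alpha\le12$ the evidence remains numerical.

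\section{METHODS}

We set $\hbar=M=1$ and define
\be
\gamma=\frac{\alpha}{1+\alpha},\qquad c=\frac{\gamma}{1+\gamma}=\frac{\alpha}{1+2\alpha},\qquad k_0=\frac{\sqrt{1+2\alpha}}{\alpha}.
\ee
Let $\bm p_i$ be the momentum conjugate to $\bm r_i=\bm R_i-\bm r$. Twice the internal kinetic energy is $h_\alpha=\sum_ip_i^2+\alpha(\sum_i\bm p_i)^2$.

The zero-range model is defined by the standard quadratic form associated with the Skorniakov and Ter-Martirosian equation \cite{STM,CDFMT12,MosSei17}. For $\mu>0$, an antisymmetric wave function is written in momentum space as
\be\label{decomp}
\psi=w+\frac{(1+\alpha)J\xi}{h_\alpha+\mu},\qquad J\xi=\sum_{i=1}^N(-1)^{i+1}\xi(\bm p_1,\ldots,\bm p_{i-1},\bm p_{i+1},\ldots,\bm p_N).
\ee
The regular part $w$ and the charge $\xi$ are antisymmetric, and belong to the Sobolev spaces $H^1$ and $H^{1/2}$. The charge $\xi(\bm q_1,\ldots,\bm q_{N-1})$ describes $N-1$ fermions and a fermion-impurity pair of momentum $\bm q_0=-\sum_{i\ge1}\bm q_i$. Twice the energy at unitarity is
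\be\label{form}
\cE_\alpha(\psi)=\langle w|h_\alpha+\mu|w\rangle-\mu\|\psi\|^2+2\pi^2N\sqrt{1+\alpha}\,[D(\xi)+X(\xi)].
\ee
This is $1+\alpha$ times the form of Ref.~\cite{MosSei17}. Neither $\cE_\alpha$ nor its domain depends on $\mu$. The diagonal term is
\be
D=\int\sqrt K\,|\xi|^2,\qquad K=S+\gamma q_0^2,\qquad S=\mu+\sum_{i=1}^{N-1}q_i^2 .
\ee

The exchange term $X$ is a sum of $N-1$ equal contributions, one for each $\bm q_i$. To write the $i$th one, fix the other momenta, regard $\xi$ as a function $\phi(\bm p)$ of $\bm p=\bm q_i$, and put
\be
\bm P=-\sum_{j\ne i}\bm q_j,\qquad Q^2=\mu+\sum_{j\ne i}q_j^2 .
\ee
Here and below $j$ runs over $1,\ldots,N-1$. The contribution is the integral, over the fixed momenta, of
\be\label{Xi}
X_i(\phi)=\mathcal N\int\frac{\phi^*(\bm p)\phi(\bm p')\,d^3p\,d^3p'}{p^2+p'^2+\alpha|\bm p+\bm p'-\bm P|^2+Q^2},\qquad \mathcal N=\frac{(1+\alpha)^{3/2}}{2\pi^2}.
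\ee

It is enough to prove that, for all $\mu>0$,
\be\label{goal}
X\ge-D .
\ee
Equation~(\ref{form}) then gives $\cE_\alpha\ge-\mu\|\psi\|^2$ for all $\mu$, and hence $\cE_\alpha\ge0$. Since $D$ and $X$ are continuous on $H^{1/2}$ \cite{MosSei17}, we may take $\xi$ smooth and compactly supported in momentum space.

We will compare $X_i$ with the rotationally invariant form
\be
G_\epsilon(\phi)=\mathcal N\int\frac{\phi^*(\bm p)\phi(\bm p')\,d^3p\,d^3p'}{p^2+p'^2+\alpha|\bm p-\bm p'|^2+\epsilon},\qquad\epsilon>0 .
\ee
As in Ref.~\cite{MosSei17}, we write the kernels as integrals of Gaussians. Let $\phi_t(\bm x)$ be the unitary inverse Fourier transform of $e^{-tp^2}\phi(\bm p)$, and let $V_t(x)=(\pi/\alpha t)^{3/2}e^{-x^2/4\alpha t}$. Then
\begin{align}
G_\epsilon(\phi)&=\mathcal N\int_0^\infty dt\,e^{-t\epsilon}\int d^3x\,V_t(x)\,|\phi_t(\bm x)|^2\ \ge0,\label{Gt}\\
X_i(\phi)&=\mathcal N\int_0^\infty dt\,e^{-tQ^2}\int d^3x\,V_t(x)\,\phi_t^*(\bm x)\,e^{i\bm P\cdot\bm x}\phi_t(-\bm x).\label{Xt}
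\end{align}

Our basic tool is a bound on $G_\epsilon$ in the higher partial waves. Define
\be
\kappa^2=(1+\gamma)p^2+\epsilon,\qquad y=\frac{\sqrt{1+\gamma}\,p}{\kappa}\le1,\qquad k=\frac{k_0}{y}=\frac{\kappa}{\gamma\sqrt{1+\alpha}\,p}.
\ee
Let $F_l(k)=\int_0^\infty e^{-kx}j_l(x)\,dx$, where $j_l$ is the spherical Bessel function. Explicitly,
\be\label{F}
F_1=1-k\,\mathrm{arccot}\,k=\int_0^1\frac{\tau^2\,d\tau}{\tau^2+k^2},\qquad
F_2=\frac{(1+3k^2)\,\mathrm{arccot}\,k-3k}{2}=\int_0^1\frac{k\tau^2(1-\tau^2)}{(\tau^2+k^2)^2}\,d\tau .
\ee
Put $I_l=-F_l'(0)$, so that $I_1=\pi/2$ and $I_2=2$. \emph{For $l=1,2$, if $\phi$ contains only angular momenta $\ge l$, then}
\be\label{partial}
G_\epsilon(\phi)\le\int\kappa f_l\,|\phi|^2\,d^3p,\qquad f_l=\frac{F_l(k)}{I_l\gamma^2k}.
\ee

To prove this, note that the radial kernel of $G_\epsilon$ in the $l$th wave is an $l$-independent positive factor times the Legendre function of the second kind of degree $l$, at an argument larger than 1. These kernels are positive and decrease with $l$. After replacing each radial amplitude by its modulus, it is therefore enough to treat the $l$th wave itself. We use the Schur test,
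\[
2|\phi(p)\phi(p')|\le|\phi(p)|^2\frac{p^2}{p'^2}+|\phi(p')|^2\frac{p'^2}{p^2}.
\]
It bounds $G_\epsilon$ by a multiplication operator, equal to $p^2$ times the result of applying the radial kernel to $p^{-2}$.

The denominator in $G_\epsilon$ equals $(1+\alpha)|\bm p'-\gamma\bm p|^2+\kappa^2$, which is a Yukawa denominator in $\bm p'$. The radial kernel therefore maps $j_l(px)$ to $\sqrt{1+\alpha}\,x^{-1}e^{-\kappa x/\sqrt{1+\alpha}}j_l(\gamma px)$. Furthermore,
\[
\int_0^\infty xe^{-\delta x}j_l(px)\,dx=-\frac{F_l'(\delta/p)}{p^2}\longrightarrow\frac{I_l}{p^2}\qquad(\delta\to0),
\]
and the convergence is dominated because $F_l'$ is bounded. Hence $p^{-2}$ is mapped to $\sqrt{1+\alpha}\,F_l(k)/(I_l\gamma p)=\kappa f_l/p^2$, which proves Eq.~(\ref{partial}).

We also need rational bounds on $F_l$. By Eq.~(\ref{F}), $3F_1$ and $15F_2/2k$ are averages $\langle(\tau^2+k^2)^{-l}\rangle$ with respect to probability densities, for $l=1$ and $2$, respectively. Jensen's inequality gives
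\be\label{jensen}
\frac{d}{dk^2}\big\langle(\tau^2+k^2)^{-l}\big\rangle^{-1/l}=\frac{\langle(\tau^2+k^2)^{-l-1}\rangle}{\langle(\tau^2+k^2)^{-l}\rangle^{1+1/l}}\ge1 .
\ee
In particular $1/F_1(k)\ge1/F_1(k_0)+3(k^2-k_0^2)$. At $y=1$ the function $f_1$ equals the constant $\Lambda$ of Eq.~(\ref{Lambda}), and so
\be\label{f1}
f_1\le\frac{\Lambda y^3}{\eta+(1-\eta)y^2},\qquad\eta=3k_0^2F_1(k_0).
\ee

\section{RESULTS}

\subsection{The $\alpha=0$ limit}

For $\alpha=0$ the fermions move independently around a static scatterer. The kernel in Eq.~(\ref{Xi}) is then a superposition of the positive rank-one kernels $e^{-t(p^2+p'^2+Q^2)}$. Thus $X\ge0$ and $\cE_0\ge0$.

For a regular potential the energy of a fixed wave function is affine in $1/m$. In Appendix~\ref{app:affine} we check that this also holds at zero range. For $0\le\alpha\le\alpha_N$ we therefore have
\be\label{affine}
\cE_\alpha=\lambda\,\cE_0+(1-\lambda)\,\cE_{\alpha_N},\qquad\lambda=1-\alpha/\alpha_N .
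\ee
Consequently, Eq.~(\ref{goal}) has to be proved only at $\alpha=\alpha_N$.

\subsection{The $(2+1)$ case}

For any $N$, the shift $\bm u=\bm p-c\bm P$ turns the denominator in Eq.~(\ref{Xi}) into $u^2+u'^2+\alpha|\bm u+\bm u'|^2+\epsilon$, where
\be
\epsilon=Q^2+cP^2,\qquad K=(1+\gamma)u^2+\epsilon .
\ee
Following Refs.~\cite{CDFMT12,MosSei17}, we split $\phi$ into parts $\phi_\pm$ that are even and odd in $\bm u$, so that $X_i=G_\epsilon(\phi_+)-G_\epsilon(\phi_-)$. Equations~(\ref{Gt}) and (\ref{partial}) give
\be\label{odd}
X_i(\phi)\ge-\int\sqrt K\,f_1\,|\phi_-|^2\,d^3u,\qquad y^2=\frac{(1+\gamma)u^2}{K}.
\ee
Since $f_1\le\Lambda$, for $N=2$ we obtain $X\ge-\Lambda D$. The condition $\Lambda=1$ gives the exact threshold $13.607$, so nothing has been lost in this known case.

\subsection{The $(3+1)$ to $(7+1)$ cases}

For larger $N$, the bound $f_1\le\Lambda$ gives the criterion of Ref.~\cite{CDFMT12}. However, $f_1$ is close to $\Lambda$ only when the motion of one fermion relative to the pair carries most of the kinetic energy. This cannot happen for all the fermions together. Define
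\be
a=1+(N-2)c^2,\qquad\beta=\frac{(1-c)[1+(N-2)c]}{a}.
\ee
\emph{If $\eta\ge1/4$ and $\beta\le\eta+1/2$, then}
\be\label{few}
X\ge-a\Lambda D .
\ee

To show this, let $\bm u_j=(\bm q_j-\gamma\bm q_0)/(1+\gamma)$ be the shifted momentum of fermion $j$, and let $Z=\sum_ju_j^2$. We share $D$ among the fermions with the weights $u_j^2/Z$.

Fix all momenta except $\bm q_i$. Then $\bm u_i=\bm u$, while for $j\ne i$
\be
\bm u_j=c\,\bm u+\bm v_j,\qquad\bm v_j=\frac{\bm q_j-c\bm P}{1+\gamma},
\ee
and $\bm v_j$ does not depend on $\bm u$. Using $P^2\le(N-2)\sum_{j\ne i}q_j^2$, we get
\be
(1+\gamma)^2\sum_{j\ne i}v_j^2=\sum_{j\ne i}q_j^2+[2c+(N-2)c^2]P^2\le[1+(N-2)c]\,\epsilon .
\ee
The even part of $Z$ is $Z_+=[Z(\bm u)+Z(-\bm u)]/2=au^2+\sum_{j\ne i}v_j^2$. Since $1/(1+\gamma)=1-c$, it obeys
\be\label{Zplus}
Z_+\le a\,u^2\,\frac{\beta+(1-\beta)y^2}{y^2}.
\ee

By the Cauchy-Schwarz inequality,
\be
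|\phi_-(\bm u)|^2\le\frac{Z_+}{2}\left[\frac{|\phi(\bm u)|^2}{Z(\bm u)}+\frac{|\phi(-\bm u)|^2}{Z(-\bm u)}\right].
\ee
We insert this in Eq.~(\ref{odd}), where $\sqrt Kf_1$ is even in $\bm u$, and use Eqs.~(\ref{f1}) and (\ref{Zplus}):
\be\label{fewi}
X_i(\phi)\ge-a\Lambda\int\frac{\beta y+(1-\beta)y^3}{\eta+(1-\eta)y^2}\,\frac{u^2}{Z}\,\sqrt K\,|\phi|^2\,d^3u .
\ee
The first fraction increases with $\beta$. At $\beta=\eta+1/2$, its denominator minus its numerator is
\[
(1-y)^2\left[\eta-\left(\tfrac12-\eta\right)y\right],
\]
which is non-negative on $0\le y\le1$ when $\eta\ge1/4$. The fraction is thus at most 1. Integrating Eq.~(\ref{fewi}) over the other momenta and summing over $i$ proves Eq.~(\ref{few}).

Table~\ref{tbl:few} shows that at $\alpha=\alpha_N$ both conditions hold and $a\Lambda<1$. This establishes the entries $3\le N\le7$ of Table~\ref{tbl:summary}.

\begin{table}[h]
\caption{The constants entering Eq.~(\ref{few}), evaluated from their closed forms at $\alpha=\alpha_N$.\label{tbl:few}}
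\begin{tabular}{c@{\hspace{6mm}}c@{\hspace{6mm}}c@{\hspace{6mm}}c@{\hspace{6mm}}c@{\hspace{6mm}}c@{\hspace{6mm}}c}
\hline\hline
System & $\alpha_N$ & $\Lambda$ & $a$ & $a\Lambda$ & $\eta$ & $\beta$\\
\hline
3+1 & 10.2 & 0.8136 & 1.2272 & 0.998 & 0.297 & 0.630\\
4+1 & 8.1 & 0.6874 & 1.4436 & 0.992 & 0.344 & 0.712\\
5+1 & 6.8 & 0.6038 & 1.6508 & 0.997 & 0.384 & 0.776\\
6+1 & 5.8 & 0.5359 & 1.8476 & 0.990 & 0.421 & 0.830\\
7+1 & 5.1 & 0.4862 & 2.0368 & 0.990 & 0.453 & 0.876\\
\hline\hline
\end{tabular}
\end{table}

\subsection{The general $(N+1)$ case}

The weights $u_j^2/Z$ fail for large $N$, because every fermion at rest takes a share of $D$. We use instead weights proportional to $q_j^2$, as Moser and Seiringer do \cite{MosSei17}. \emph{For $\alpha=5$, and for all $\bm P$ and $Q>0$,}
\be\label{many}
X_i(\phi)\ge-\int\frac{p^2}{S}\sqrt K\,|\phi|^2\,d^3p,\qquad S=p^2+Q^2,\quad K=S+\gamma|\bm P-\bm p|^2 .
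\ee
Since $\sum_jq_j^2/S\le1$, this implies Eq.~(\ref{goal}) for every $N$.

To prove Eq.~(\ref{many}) we expand in partial waves around $\bm p=0$, where the weight vanishes, rather than around the symmetry center $\bm u=0$. Let $\Pi_0$, $\Pi_1$, and $\Pi_2$ project on $l=0$, $l=1$, and $l\ge2$, and put $\phi^{(l)}=\Pi_l\phi$. These projections commute with the map $\phi\mapsto\phi_t$.

\emph{Separating the partial waves.} Equation~(\ref{Xt}) contains the operator $(O\phi_t)(\bm x)=e^{i\bm P\cdot\bm x}\phi_t(-\bm x)$, which acts on each sphere $|\bm x|=x$ separately. In Appendix~\ref{app:angular} we show that
\be\label{angular}
O\ge-B(Px)\,\Pi_0-\frac43\,\Pi_1-\frac{13}{3}\,\Pi_2,\qquad
B(z)=\begin{cases}0,&z\le3/2,\\0.15,&3/2<z\le2,\\0.43,&z>2.\end{cases}
\ee
The $s$-wave repulsion enters here: it allows $B$ to vanish at small $z$, although $O$ mixes the partial waves. Equations~(\ref{Gt}) and (\ref{Xt}) now give
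\be\label{three}
-X_i(\phi)\le T+\frac43\,G_{Q^2}(\phi^{(1)})+\frac{13}{3}\,G_{Q^2}(\phi^{(2)}),\qquad
T=\mathcal N\int_0^\infty dt\,e^{-tQ^2}\int d^3x\,V_t\,B(Px)\,|\phi^{(0)}_t|^2 .
\ee

\emph{The waves with $l\ge1$.} We apply Eq.~(\ref{partial}) with $\epsilon=Q^2$. In this case $S/p^2=\gamma^2(1+\alpha)(k^2-1/\alpha)$, so for $\alpha=5$
\be
\kappa f_l=\frac{p^2}{\sqrt S}\,b_l,\qquad b_l=\frac{6}{I_l}\sqrt{k^2-\tfrac15}\;F_l(k),\qquad k^2\ge k_0^2=\tfrac{11}{25}.
\ee
From $\mathrm{arccot}\,k_0=\arcsin(5/6)=0.985111$ we have $F_1(k_0)=0.346551$ and $F_2(k_0)=0.147741$. Integrating Eq.~(\ref{jensen}) from $k_0$ yields
\be
F_1\le\frac{1}{3(k^2+0.5218)},\qquad F_2\le\frac{2k}{15(k^2+1/3)^2}.
\ee
The inequality of arithmetic and geometric means then gives
\be
b_1\le\frac4\pi\,\frac{\sqrt{k^2-1/5}}{k^2+0.5218}\le\frac{2}{\pi\sqrt{0.7218}}<\frac34,\qquad
b_2\le\frac25\,\frac{k^2-1/10}{(k^2+1/3)^2}\le\frac{3}{13}.
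\ee
Therefore
\be\label{higher}
\frac43\,G_{Q^2}(\phi^{(1)})+\frac{13}{3}\,G_{Q^2}(\phi^{(2)})\le\int\frac{p^2}{\sqrt S}\,|\phi-\phi^{(0)}|^2\,d^3p .
\ee

\emph{The $s$ wave.} A radial function obeys $|\phi_t^{(0)}(x)|^2\le\|\nabla\phi_t^{(0)}\|^2/4\pi x$, which is the estimate behind Bargmann's bound \cite{Bar52}. Here $\|\nabla\phi_t^{(0)}\|^2=\int p^2e^{-2tp^2}|\phi^{(0)}|^2d^3p$. With $W=Q^2+2p^2$, the integral over $t$ is
\[
\int_0^\infty e^{-tW}V_t(x)\,dt=\frac{2\pi^2}{\alpha x}\,e^{-x\sqrt{W/\alpha}} .
\]
Integrating over $x$ as well, we find for $\alpha=5$
\be
T\le\frac{6^{3/2}}{\sqrt5}\int\frac{p^2}{\sqrt W}\left(0.15\,e^{-3/(2\nu)}+0.28\,e^{-2/\nu}\right)|\phi^{(0)}|^2\,d^3p,\qquad\nu=P\sqrt{5/W}.
\ee
(For $P=0$ we simply have $T=0$.)

Maximizing $x^{3/5}e^{-x}$ shows that $e^{-z/\nu}\le[9/(5ez)]^{3/5}(\nu/3)^{3/5}$. The weighted inequality of arithmetic and geometric means gives $(\nu/3)^{3/5}\le\sqrt{(6+\nu^2)/15}$. Finally,
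\[
0.15\left(\frac{1.2}{e}\right)^{3/5}+0.28\left(\frac{0.9}{e}\right)^{3/5}=0.2361<\frac{5\sqrt3}{36}=0.2406 .
\]
The expression in parentheses is thus at most $\sqrt{5(6+\nu^2)}/36$. Since $\nu^2/6=\gamma P^2/W$,
\be\label{swave}
T\le\int p^2\,\frac{\sqrt{W+\gamma P^2}}{W}\,|\phi^{(0)}|^2\,d^3p\le\int\frac{p^2}{S}\,\sigma\,|\phi^{(0)}|^2\,d^3p,\qquad\sigma^2=S+\gamma\max(P^2-p^2,0).
\ee
The second inequality amounts to $S^2(W+\gamma P^2)\le\sigma^2W^2$, with $W=S+p^2$. For $P\le p$ it follows from $S(S+2p^2)\le W^2$. For $P>p$ the right side grows faster with $P^2$ than the left side.

\emph{The recoil energy of the pair.} In view of Eqs.~(\ref{three}), (\ref{higher}), and (\ref{swave}), it remains to show that
\be\label{recoil}
\sigma|\phi^{(0)}|^2+\sqrt S\,\big\langle|\phi-\phi^{(0)}|^2\big\rangle\le\big\langle\sqrt K\,|\phi|^2\big\rangle ,
\ee
where the brackets now denote the average over the direction of $\bm p$. For $p\ge P$ this is immediate, because $\sigma=\sqrt S\le\sqrt K$.

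For $p<P$, put $\Delta=\sqrt K-\sqrt S$ and $\zeta=|\bm P-\bm p|^{-2}$. Then
\be
\frac1\Delta=\frac{\zeta\sqrt S+\sqrt{S\zeta^2+\gamma\zeta}}{\gamma},\qquad
\langle\zeta\rangle=\frac{\mathrm{artanh}(p/P)}{pP}\le\frac{1}{P^2-p^2}.
\ee
The first expression is increasing and concave in $\zeta$, so $\langle1/\Delta\rangle\le1/(\sigma-\sqrt S)$. The Cauchy-Schwarz inequality gives $|\phi^{(0)}|^2=|\langle\phi\rangle|^2\le\langle1/\Delta\rangle\langle\Delta|\phi|^2\rangle$. Hence $(\sigma-\sqrt S)|\phi^{(0)}|^2\le\langle\Delta|\phi|^2\rangle$, which is Eq.~(\ref{recoil}).

This proves Eq.~(\ref{many}). Together with Eq.~(\ref{affine}), it shows that no $(N+1)$ system is Efimovian for $\alpha\le5$.

\subsection{The scale factor and the trapped energy}

For $\alpha<\alpha_N$, Eq.~(\ref{affine}) now gives $\cE_\alpha\ge\lambda\cE_0$. Taking $w=0$ and using $K\le NS$, we also get $D+X\ge\lambda D/\sqrt{N(1+\alpha)}$. The form is therefore closed and defines a self-adjoint Hamiltonian, as in Ref.~\cite{MosSei17}. Two bounds on its lowest scale factor follow.

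By Eq.~(\ref{radial}) and Hardy's inequality, $s^2$ is the largest constant for which $\cE_\alpha\ge s^2\int|\psi|^2/\rho^2$. Denote the value of $s$ at $\alpha=0$ by $s_0$. In that limit the lowest trap level is $\omega/2$, and the next four lie at $5\omega/2$ \cite{Bus98,Baz17}. Thus $s_0\ge5N/2-3$, with equality for $N\le5$. The squared hyperradius at $\alpha=0$ is $\sum_ir_i^2$, while in general
\[
\rho^2=\sum_ir_i^2-\frac{(\sum_i\bm r_i)^2}{N+1/\alpha}\ge\frac{\sum_ir_i^2}{1+N\alpha}.
\]
It follows that the scale factor is strictly positive,
\be\label{s1}
s\ge\left(\frac{5N}{2}-3\right)\sqrt{\frac{1-\alpha/\alpha_N}{1+N\alpha}} .
\ee

A better bound for large $N$ is obtained in the trap. Equation~(\ref{affine}) also holds when the center-of-mass motion is included (Appendix~\ref{app:affine}). We drop two non-negative terms, the one at $\alpha_N$ and the trapping potential of the impurity. For each impurity position, what remains describes independent fermions in an oscillator of frequency $\sqrt\lambda\,\omega$ with one resonant point scatterer.

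This one-body Hamiltonian is non-negative, and its resolvent differs from that of the oscillator by a rank-one operator. Its $(n+1)$th level therefore lies at or above the $n$th oscillator level. Let $e_n$ be the sum of the $n$ lowest levels of a three-dimensional oscillator of unit frequency. Subtracting the center-of-mass energy $3\omega/2$ and using Eq.~(\ref{trap}), we obtain
\be\label{s2}
\sqrt{1-\alpha/\alpha_N}\;e_{N-1}-\frac52\ \le\ s\ \le\ e_N-1 .
\ee
The upper bound comes from the noninteracting ground state, used as a trial function. Since $e_n\sim\frac34\,6^{1/3}n^{4/3}$, the scale factor and the trapped energy grow as $N^{4/3}$ for every $\alpha<5$.

These bounds are not sharp. For the $(5+1)$ system $e_4=9$, and Eq.~(\ref{s2}) gives $s\ge5.8$ at $\alpha=1$ and $s\ge3.2$ at $\alpha=4$. The energies of Ref.~\cite{Baz17} correspond to $s=9.73$ and $8.69$.

\section{CONCLUSION}

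We have proved that $N$ identical fermions and a resonant impurity have no Efimov states for $M/m\le5$, whatever the value of $N$. For the $(5+1)$ system the proof extends to $M/m\le6.8$. In these ranges the numerical finding of Ref.~\cite{Baz17} becomes an exact property of the zero-range model, valid for all symmetries.

Two experimentally realized mass ratios lie beyond the previous bound of $2.78$ and are now covered. These are $^{161}$Dy-$^{40}$K ($\alpha=4.03$) \cite{Rav18}, with any number of heavy atoms, and $^{40}$K-$^6$Li ($\alpha=6.64$) \cite{Jag14}, with up to five.

Combined with the numerical result of Ref.~\cite{BazPet17}, our bound places the lowest Efimov threshold over all $N$ between $5$ and $13.279$. Closing this gap remains open, as does a proof for the $(5+1)$ system above $6.8$. Our estimates treat one exchange at a time and do not exploit the antisymmetry of $\xi$, which is responsible for the shell structure. Including it is the natural next step.

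\appendix

\section{Dependence of the energy on the mass ratio}\label{app:affine}

Put $H_\alpha=h_\alpha+\mu$. We first check that the domain of $\cE_\alpha$ does not depend on $\alpha$. Consider the term of $J\xi$ in which $\bm p_1$ is omitted, and let $\Omega^2=\mu+\sum_{i>1}p_i^2$. The $p_1^2$ terms cancel in $(1+\alpha)H_0-H_\alpha$, so
\be
\left|\frac{1+\alpha}{H_\alpha}-\frac1{H_0}\right|\le\mathrm{const}\,\frac{\Omega}{H_0^{3/2}},\qquad\int d^3p_1\,H_0\,\frac{\Omega^2}{H_0^3}=\pi^2\Omega .
\ee
The singular parts in Eq.~(\ref{decomp}) for two mass ratios thus differ by an $H^1$ function, whose norm is bounded by a multiple of the $H^{1/2}$ norm of $\xi$. Hence the domain, and the charge of a given $\psi$, are independent of $\alpha$.

Now let $\xi$ have compact support, and restrict all integrals to $p_i<R$. We have
\be
\int_{p_1<R}\frac{d^3p_1}{H_\alpha}=\frac{4\pi R}{1+\alpha}-\frac{2\pi^2\sqrt K}{(1+\alpha)^{3/2}}+o(1),
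\ee
while the cross terms of $|J\xi|^2$ produce $X$. Therefore
\be
(1+\alpha)^2\int\frac{|J\xi|^2}{H_\alpha}=4\pi R(1+\alpha)N\|\xi\|^2-2\pi^2N\sqrt{1+\alpha}\,(D+X)+o(1).
\ee
Substituting $w=\psi-(1+\alpha)J\xi/H_\alpha$ in Eq.~(\ref{form}) gives
\be
\cE_\alpha(\psi)=\lim_{R\to\infty}\left\{\int\left[h_\alpha|\psi|^2-2(1+\alpha)\,\mathrm{Re}\,\psi^*J\xi\right]+4\pi R(1+\alpha)N\|\xi\|^2\right\}.
\ee
The right side is affine in $\alpha$. By continuity in $w$ and $\xi$, Eq.~(\ref{affine}) holds on the whole domain.

When the total momentum $\bm P_{\rm tot}$ is kept, $h_\alpha$ is replaced by $\sum_ip_i^2+\alpha(\bm P_{\rm tot}-\sum_i\bm p_i)^2$. This is again affine in $\alpha$, and the same calculation applies at each $\bm P_{\rm tot}$. The resulting form is the internal one plus the center-of-mass kinetic term, so it is non-negative at $\alpha_N$.

\section{The angular inequality}\label{app:angular}

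Here we prove Eq.~(\ref{angular}). Put $z=Px$, $A=4/3$, and $C=13/3$. The claim is
\be
C+O\ge(C-B)\Pi_0+(C-A)\Pi_1 .
\ee
The operator $O$ is Hermitian and $O^2=1$. Hence $C+O>0$ and $(C+O)^{-1}=(C-O)/(C^2-1)$. With $\Pi=\Pi_0+\Pi_1$, the claim is equivalent to $\Pi(C+O)^{-1}\Pi\le\Pi_0/(C-B)+\Pi_1/(C-A)$, that is, to
\be\label{block}
\Pi O\Pi+\tilde B\,\Pi_0+\tilde A\,\Pi_1\ge0,\qquad\tilde B=\frac{CB-1}{C-B},\qquad\tilde A=\frac{CA-1}{C-A}=\frac{43}{27}.
\ee

Take the quantization axis along $\bm P$. The two $p$ waves with nonzero projection decouple, and satisfy Eq.~(\ref{block}) because $\tilde A>1$. On the $s$ wave and the remaining $p$ wave, $O$ has diagonal elements $j_0(z)$ and $-g(z)$, and off-diagonal elements of modulus $\sqrt3\,|j_1(z)|$. Here
\be
j_1(z)=\int_0^1\tau\sin(z\tau)\,d\tau,\qquad g(z)=3j_1'(z)=3\int_0^1\tau^2\cos(z\tau)\,d\tau .
\ee
Equation~(\ref{block}) thus reduces to
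\be
\tilde B\ge\chi(z)\equiv\frac{3j_1^2}{\tilde A-g}-j_0 .
\ee

Using $j_0'=-j_1$, we find
\be
\chi'=j_1\,\frac{\tilde A^2-g^2+3j_1g'}{(\tilde A-g)^2}.
\ee
The integral representations give $|g|\le1$, $|j_1|\le1/2$, and $|g'|\le3/4$. The numerator is therefore at least $\tilde A^2-17/8>0$, and $\chi'$ has the sign of $j_1$.

It follows that $\chi$ increases up to the first positive zero of $j_1$, at $z=4.493$. Each local maximum lies at a zero of $j_1$, where $\tan z=z$ and $\chi=-j_0\le(1+z^2)^{-1/2}<0.218$. Also $\chi\to0$ as $z\to\infty$. In the three intervals of Eq.~(\ref{angular}) we obtain
\be
\begin{array}{lll}
z\le3/2: & \chi\le\chi(3/2)=-0.2667,\qquad & \tilde B=-0.2308,\\
3/2<z\le2:\qquad & \chi\le\chi(2)=-0.0841, & \tilde B=-0.0837,\\
z>2: & \chi<0.218, & \tilde B=0.2212 .
\end{array}
\ee
In each case $\tilde B\ge\chi$, which completes the proof.

\end{document}
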